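\documentclass[12pt]{elsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hk}{\mathcal{H}_k}

\begin{document}

\begin{frontmatter}
\title{Optimal Hierarchical Filtering in Fund of Funds Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedge Fund (HF) records are short, so their correlations are usually filtered by keeping a few eigenvalues and drawing a tree. How much of the result is noise, and how accurate can such a filter be? We consider $N$ funds with $T$ Gaussian observations, and all models made of a fixed number of market factors plus an arbitrary tree of style factors. Once $T$ exceeds a constant times $\log N$, the in-sample likelihood of every such model tracks its true Kullback--Leibler loss, whatever the true covariance. The maximum likelihood tree is therefore nearly as good as the best tree. When the truth is hierarchical, its loss per fund is of order $\log N/T$, and no estimator has a better rate. The previous guarantee for ultrametric correlations was $\sqrt{\log N/T}$. We assume nothing about the separation of the strategies, the depth of the tree or the size of the loadings.
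\end{abstract}
\end{frontmatter}

\section{Introduction}

A fund of funds sees little of what its Hedge Funds (HF) do. It receives a declared strategy and one return a month, and it often follows more funds than it has months of data. From this it must judge which funds resemble each other, what benchmark suits each of them, and how to spread its capital.

Miceli and Susinno~\cite{MS} kept the three eigenvalues of the correlation matrix that Random Matrix Theory (RMT) could not explain, and drew the Minimum Spanning Tree (MST)~\cite{Mantegna} of the result. On 62 funds they found broad agreement with the declared strategies, and they proposed the tree as a tool for benchmarking and diversification. Their evidence is empirical and comes with no error bound.

Tumminello, Lillo and Mantegna later identified such trees with nested factor models~\cite{TLM1} and proposed the Kullback--Leibler (KL) divergence for comparing filters~\cite{TLM2}. The best eigenvalue filters are now known~\cite{BBP,LW}, and their loss per fund does not vanish when $N/T$ stays fixed. Filters that combine RMT with a tree do better in the simulations of~\cite{GMM}, whose authors point out the lack of analytical results on optimal hierarchical filtering. Exact recovery of clusters or trees has been proved under separation conditions~\cite{Marti,Bunea,Choi}.

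Without separation, the best guarantee we know for $T<N$ is due to Soloff, Guntuboyina and Jordan~\cite{SGJ}. They obtain a symmetrized KL loss per fund of order $\sqrt{\log N/T}$ when partial correlations are nonnegative and correlations are bounded away from one. This class includes the ultrametric matrices whose correlations obey that bound. The faster rate $1/T$ is known, up to logarithms, for trees with no hidden factor~\cite{Wang}. Entropy methods~\cite{BC,YB} handle hidden factors, as in~\cite{Choo} for binary trees. However, they either control weaker distances, which hardly penalize a grossly underestimated risk, or return a mixture of densities in place of a covariance matrix.

In this paper we fit the market factors and the tree together, by maximum likelihood. We bound the noise in the likelihood of all such models at once (Theorem~\ref{main}). This gives the rate $\log N/T$, and a bound with leading constant one when the truth is not hierarchical (Theorem~\ref{upper}). The rate is optimal, and neither eigenvalue cleaning nor, in the symmetrized loss, the MST filter attains it (Theorem~\ref{lower}). Finally we turn the loss into guarantees for benchmarks and portfolios.

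\section{The Data and the Model}

We observe $N\ge2$ synchronous return series of length $T$, where:
\begin{itemize}
\item Returns: the monthly vectors are independent and Gaussian, with a common unknown mean and a common unknown positive definite covariance $\Sigma$.
\item Time: $n=T-1$, and we assume $\delta:=(\log N)/n\le1$.
\item Models: the funds are the leaves of a rooted tree. Each node $v$ carries a variable $\xi_v=a_v\xi_{\mathrm{parent}(v)}+s_v\epsilon_v$, with no first term at the root. The centred return of fund $i$ is
\begin{equation}
\xi_i+\sum_{l=1}^{k}F_{il}f_l .\label{model}
\end{equation}
The $\epsilon_v$ and $f_l$ are independent standard Gaussians, and $a_v,s_v,F_{il}$ are arbitrary real numbers.
\end{itemize}
Let $\Hk$ be the set of nonsingular covariance matrices given by (\ref{model}), over all trees. By splitting and suppressing nodes we may take the tree to be binary.

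The class $\mathcal H_0$ contains every nonsingular ultrametric correlation matrix with nonnegative entries, combined with any volatilities. It also allows individual leverage, short positions, and funds located at internal nodes, like the reference centres of~\cite{MS}. The class $\mathcal H_3$ adds three market factors to the tree. We do not assume $\Sigma\in\Hk$ unless we say so.

Let $A$ be positive definite and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\Sigma A^{-1}$. They are ratios of true to predicted portfolio variance. With $h(\lambda)=\lambda-1-\log\lambda$, the loss per fund and its symmetrized version are
\[
L(\Sigma,A)=\frac1N\sum_jh(\lambda_j),\qquad
L^s(\Sigma,A)=L(\Sigma,A)+L(A,\Sigma)=\frac1N\sum_j\frac{(\lambda_j-1)^2}{\lambda_j}.
\]
We write $\Delta(A)=NL(\Sigma,A)$, which is twice the KL divergence. We shall often use
\begin{equation}
h(\lambda)\ge\frac{(\lambda-1)^2}{2\max(1,\lambda)},\qquad \lambda\le2h(\lambda)+2.\label{elem}
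\end{equation}
In particular, at most $8\Delta(A)$ of the $\lambda_j$ lie outside $[1/2,2]$, and those above $2$ have sum at most $8\Delta(A)$.

Let $S$ be the sample covariance with divisor $n$. The in-sample fit of $A$ is its normalized negative log-likelihood,
\[
\ell(A)=\frac1N\left(\tr SA^{-1}+\log\det A\right).
\]
The letters $K$ and $c$ denote positive constants that depend only on $k$ and may change from line to line. We write $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\section{Noise and Signal in the Likelihood}

RMT tells how large an eigenvalue pure noise can produce. The following result tells how much likelihood noise can add to any hierarchical model, however that model was selected. Put
\[
\psi(x)=\delta+\sqrt{\delta x}+\sqrt\delta\,x .
\]

\begin{thm}\label{main}
For every positive definite $\Sigma$, with probability at least $1-1/N$,
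\[
\bigl|\ell(A)-\ell(\Sigma)-L(\Sigma,A)\bigr|\le K\psi\bigl(L(\Sigma,A)\bigr)
\qquad\text{for all }A\in\Hk .
\]
\end{thm}

A plain union bound does not prove this. There are $e^{\Theta(N\log N)}$ trees, whereas the sample halves the variance of a given risky portfolio with probability $e^{-\Theta(T)}$. We shall show that the risk missed by a model can be rebuilt from small groups of variables chosen independently of the model. Only polynomially many such groups need to be controlled.

We start with three properties of the class. A matrix has \emph{width} at most $w$~\cite{Boman} if it equals $\sum_eu_eu_e^\top$ with each $u_e$ having at most $w$ nonzero entries. From now on $w=2k+2$, and $M_A=\Sigma^{1/2}A^{-1}\Sigma^{1/2}-I$.

\begin{lem}\label{struct}
(a) If $A\in\Hk$, then $A^{-1}$ has width at most $w$.

(b) Let $C\in\Hk$ and $m\in\{1,\dots,N\}$. There are a partition of the funds into blocks of size at most $m$ and a block diagonal matrix $B$ such that $0\preceq B\preceq C$ and $\rank(C-B)\le k+N/m$.

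(c) Divide the cube $[-3N,3N]^{N\times N}$ into cells of side $N^{-2}$. The set $\{tM_A:A\in\Hk,\ t\in\mathbb R\}$ meets at most $e^{KN\log N}$ cells.
\end{lem}

\begin{pf}
(a) Let $b_e\in\mathbb R^j$ be vectors with $\sum_eb_eb_e^\top$ nonsingular. The Gram formula for the distance to a subspace and the Cauchy--Binet formula give
\begin{equation}
\min_{f\in\mathbb R^j}\sum_e(u_e\cdot x-b_e\cdot f)^2
=\frac{\sum_{|E|=j+1}\bigl(\det[\,b_e^\top,\ u_e\cdot x\,]_{e\in E}\bigr)^2}{\det\sum_eb_eb_e^\top}.\label{CB}
\end{equation}
Each determinant in the numerator is a linear combination of $j+1$ of the forms $u_e\cdot x$.

Suppose first that all $s_v\ne0$. The inverse covariance of the tree variables is the form $\sum_v(\xi_v-a_v\xi_{\mathrm{parent}(v)})^2/s_v^2$, of width two. Integrating out a hidden variable amounts to minimizing over it. Each term containing that variable contains at most one other, so (\ref{CB}) with $j=1$, applied to those terms, preserves width two. Hence the inverse covariance $\Theta_0$ of the leaves has width at most two. Next,
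\[
x^\top A^{-1}x=\min_f\bigl\{(x-Ff)^\top\Theta_0(x-Ff)+|f|^2\bigr\},
\]
and (\ref{CB}) with $j=k$ gives width $2k+2$.

If some $s_v$ vanish, pass to the limit. The matrices of width at most $w$ form a closed set, because each is a sum of positive semidefinite matrices indexed by the finitely many supports, and each summand is bounded by the sum.

(b) While more than $m$ funds remain, mark a lowest node with more than $m$ remaining funds below it, and delete it with its descendants. At most $N/m$ nodes get marked. Removing just the marked nodes from the original tree leaves components with at most $m$ funds each, and these are the blocks. Given $f$ and the marked variables, the blocks are independent by the Markov property of the tree. Take for $B$ the conditional covariance.

(c) There are at most $(2N)^N$ binary trees. For each of them the parameters, including $t$, number $d\le(k+4)N$, and the entries of $A$ are polynomials of degree at most $2N$. Since $\det A>0$, the cell of $tM_A$ is determined by the signs of $(t(M_A)_{ij}-\tau)\det A$, where $\tau$ runs over the grid. These are $p\le7N^5$ polynomials of degree at most $D=2N^2+1$. By Warren's theorem~\cite{Warren,PR}, such a family has at most $(KDp)^d$ sign patterns.\qed
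\end{pf}

The next lemma is the main step. Let $X\sim\mathcal N(0,\Sigma)$.

\begin{lem}\label{split}
Fix $C\in\Hk$, an integer $m$, and the partition of Lemma~\ref{struct}(b). There is a vector $\zeta\in\mathbb R^N$, linear in $X$, with the following property. For every $A\in\Hk$ we can write $X=Y+Z$, with $Y$ and $Z$ linear in $X$, so that
\begin{itemize}
\item[(i)] for each block $P$, the subvector $Y_P$ is a linear function of $(X_P,\zeta_P)$;
\item[(ii)] $\Cov Z\preceq16wA$;
\item[(iii)] $\rank\Cov Y\le K\bigl(1+N/m+\Delta(C)+\Delta(A)\bigr)$.
\end{itemize}
\end{lem}

\begin{pf}
Put $r=8\Delta(C)$. Let $\Pi_0$ be the spectral projector of $C^{-1/2}\Sigma C^{-1/2}$ on $(0,2]$, and let $X'=C^{1/2}\Pi_0C^{-1/2}X$. Then $\Cov X'\preceq2C$, and $X-X'$ lies in a fixed subspace of dimension at most $r$.

The matrix $G=B^{1/2}$ is block diagonal, and $GC^{-1}G\preceq I$ because $B\preceq C$. Define $\zeta=GC^{-1}X'$, so that $\Cov\zeta\preceq2I$. The vector
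\[
X-G\zeta=(X-X')+(C-B)C^{-1}X'
\]
lies in a fixed subspace of dimension at most $r+k+N/m$.

Now take $A$. Let $Q=GA^{-1}G$ and let $D$ be the block diagonal part of $Q$. By Lemma~\ref{struct}(a), $Q$ is a sum of positive rank one terms, each supported on at most $w$ blocks. Cauchy--Schwarz then gives $Q\preceq wD$. Let $\Pi_+$ be the spectral projector of $D$ on $(8,\infty)$, which is block diagonal, and let $b$ be its rank. Set
\[
Z=G(I-\Pi_+)\zeta,\qquad Y=X-Z=(X-G\zeta)+G\Pi_+\zeta .
\]
Property (i) is immediate. Property (ii) follows from
\[
\|\Cov(A^{-1/2}Z)\|\le2\|(I-\Pi_+)Q(I-\Pi_+)\|\le16w .
\]

For (iii) it remains to bound $b$. Let $D_+$ be the inverse square root of $D$ on the range of $\Pi_+$, extended by zero. Since $D_+$ is block diagonal, $D_+QD_+$ has the same trace as $D_+DD_+$, namely $b$. Its rank is at most $b$ and its norm is at most $w$. So it has at least $b/(2w)$ eigenvalues that are at least $1/2$.

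Thus there is a subspace of the range of $\Pi_+$, of dimension at least $b/(2w)$, whose nonzero vectors satisfy $z^\top Qz\ge\frac12z^\top Dz>4|z|^2$. The map $z\mapsto y=Gz$ is injective on it, and
\[
y^\top A^{-1}y>4|z|^2\ge4\,y^\top C^{-1}y .
\]
On a subspace of codimension at most $r$ we also have $2y^\top C^{-1}y\ge y^\top\Sigma^{-1}y$. By the min--max principle, $\Sigma A^{-1}$ has at least $b/(2w)-r$ eigenvalues above $2$. Hence $b\le2w(8\Delta(A)+r)$.\qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{main}.}
We may take $S=n^{-1}\sum_{t\le n}X_tX_t^\top$, with $X_t$ independent copies of $X$. For a function $q$ of $X$, let $\dev q$ be its sample mean minus its expectation. Put $W=\Sigma^{-1/2}S\Sigma^{-1/2}-I$ and $\Delta=\Delta(A)$. The quantity to bound is
\[
N\bigl(\ell(A)-\ell(\Sigma)\bigr)-\Delta=\dev X^\top(A^{-1}-\Sigma^{-1})X=\tr WM_A .
\]

We use two standard inequalities~\cite[Theorems 6.2.1 and 4.6.1]{Vershynin}, each valid with probability at least $1-2e^{-u}$. For a standard Gaussian vector $g$ and a fixed matrix $H$,
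\begin{equation}
|\dev g^\top Hg|\le K\bigl(\|H\|_F\sqrt{u/n}+\|H\|\,u/n\bigr).\label{HW}
\end{equation}
Simultaneously for all linear forms $\phi$ in a centred Gaussian vector of dimension $d$,
\begin{equation}
|\dev\phi^2|\le K\Bigl(\sqrt{(d+u)/n}+(d+u)/n\Bigr)\Ex\phi^2.\label{Wis}
\end{equation}

\emph{A common event.} Fix $C\in\Hk$ with $\Delta(C)\le\inf_{\Hk}\Delta+1$. For each $m\le\min(N,1+1/\delta)$, fix the partition and the vector $\zeta$ of Lemma~\ref{split}. Apply (\ref{Wis}), with $u=K\log N$, to the variables $(X_P,\zeta_P)$ of each set of at most $w$ blocks. There are at most $N^{w+1}$ choices of $m$ and of the set, and the dimension is at most $2wm\le Kn$. So, with probability at least $1-1/(4N)$, every linear form $\phi$ in such a set of variables satisfies
\begin{equation}
|\dev\phi^2|\le\gamma_m\Ex\phi^2,\qquad\gamma_m=K\sqrt{m/n+\delta}.\label{local}
\end{equation}
By (\ref{HW}), with the same probability, $\max_{ij}|W_{ij}|\le K\sqrt\delta$. Call the intersection of these two events $\mathcal E$. On $\mathcal E$, the function $H\mapsto\tr WH$ varies by at most $K\sqrt\delta$ over a cell of Lemma~\ref{struct}(c).

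From now on (\ref{HW}) is used with $u=K_1N\log N$, so that $u/n=K_1N\delta$. We apply it at most five times for each cell counted in Lemma~\ref{struct}(c). If $K_1$ is large enough, all these applications hold together with probability at least $1-1/(2N)$. We work on this event and on $\mathcal E$.

\emph{Case 1: $\Delta\ge N$.} Lemma~\ref{struct}(a), inequality (\ref{local}) with $m=1$, and (\ref{elem}) give
\[
|\dev X^\top A^{-1}X|\le\gamma_1\tr\Sigma A^{-1}\le\gamma_1(2\Delta+2N).
\]
Also $|\tr W|\le KN\sqrt\delta$. Hence $|\tr WM_A|\le K\sqrt\delta\,\Delta$. This step is in the spirit of~\cite{SGJ}, and alone it would give their rate.

\emph{Case 2: $\Delta\le1$.} By (\ref{elem}), all $\lambda_j\le4$ and $\|M_A\|_F^2\le8\Delta$. In each cell containing a matrix of the form $M_A/\|M_A\|_F$, fix one such matrix and apply (\ref{HW}) to it. This yields
\[
|\tr WM_A|\le K\|M_A\|_F\bigl(\sqrt{N\delta}+N\delta\bigr)\le K\bigl(\sqrt{N\delta\Delta}+N\delta\bigr).
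\]

\emph{Case 3: $1<\Delta<N$.} Put $R=\Delta+N\delta\le2N$. We claim that
\begin{equation}
|\tr WM_A|\le K\sqrt{N\delta R}.\label{goal}
\end{equation}
By (\ref{elem}), $M_A$ lies in the cube of Lemma~\ref{struct}(c). In each cell met by a model of Case 3, fix one such model whose $\Delta$ is at most twice the infimum over those models in the cell. Since $R>1$, it suffices to prove (\ref{goal}) for these nonrandom representatives.

Let $A$ be one of them, and split $X=Y+Z$ by Lemma~\ref{split} with $m=\lceil N/R\rceil$. As $\Delta(C)\le2\Delta$, the rank of $\Cov Y$ is at most $KR$. A hat will denote multiplication by $A^{-1/2}$. In an eigenbasis of its covariance, $\hat X$ has coordinates $\sqrt{\lambda_j}\,g_j$ with $g$ standard Gaussian. Let $\Pi$ project on the coordinates with $\lambda_j>2$, and put
\[
V=\hat Y-\Pi\hat X=(I-\Pi)\hat X-\hat Z .
\]
The first expression gives $\rank\Cov V\le KR$, and the second gives $\|\Cov V\|\le K$. Since $\Ex|\Pi\hat X|^2\le8\Delta$, it follows that $\Ex|\hat Y|^2\le KR$. Expanding $|\Pi\hat X|^2=|\hat Y-V|^2$, we get
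\begin{equation}
X^\top(A^{-1}-\Sigma^{-1})X=\sum_j\kappa_jg_j^2+|V|^2+|\hat Y|^2-2\,\hat Y\cdot V,\label{four}
\end{equation}
where $\kappa_j=\lambda_j-1$ if $\lambda_j\le2$, and $\kappa_j=-1$ otherwise.

By (\ref{elem}), $\sum_j\kappa_j^2\le4\Delta$. So the first two terms of (\ref{four}) are quadratic forms in $g$ with operator norm at most $K$ and squared Frobenius norm at most $KR$. By (\ref{HW}) and $N\delta\le R$, their deviations are at most $K\sqrt{N\delta R}$.

The third term equals $\sum_e(u_e\cdot Y)^2$, where $A^{-1}=\sum_eu_eu_e^\top$ as in Lemma~\ref{struct}(a). By property (i), each $u_e\cdot Y$ is one of the forms in (\ref{local}). Using $m\le N/R+1$ and $R\le2N$, we obtain
\[
\bigl|\dev|\hat Y|^2\bigr|\le K\gamma_mR\le K\bigl(\sqrt{NR/n}+\sqrt\delta\,R\bigr)\le K\sqrt{N\delta R}.
\]
In particular, the sample mean of $|\hat Y|^2$ is at most $KR$.

For the last term, let $\Pi_1$ project on the $\lfloor N\delta\rfloor$ leading eigenvectors of $\Cov\hat Y$, and write
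\[
\hat Y\cdot V=\hat Y\cdot\Pi_1V+\bigl((I-\Pi_1)\hat Y\bigr)\cdot V .
\]
The expectation of $|\Pi_1V|^2$ is at most $KN\delta$, and by (\ref{HW}) so is its sample mean. By Cauchy--Schwarz, both the expectation and the sample mean of $\hat Y\cdot\Pi_1V$ are at most $K\sqrt{N\delta R}$ in absolute value. The other summand is $(H_1g)\cdot(H_2g)$, with
\[
\|H_1\|_F^2\le KR,\qquad\|H_1\|^2\le\frac{KR}{\lfloor N\delta\rfloor+1}\le\frac{KR}{N\delta},\qquad\|H_2\|\le K .
\]
By (\ref{HW}), its deviation is also at most $K\sqrt{N\delta R}$. This proves (\ref{goal}).

In each of the three cases, division by $N$ gives the theorem.\qed
\end{pf*}

\section{Maximum Likelihood Tree: How to Estimate Dependencies}

By Theorem~\ref{main}, trees can be compared through their in-sample fit, with no penalty term and no held-out months.

\begin{thm}\label{upper}
Suppose $\delta\le c$. On the event of Theorem~\ref{main}, the following hold for every nonempty family $\mathcal A\subset\Hk$, even one that depends on the data.

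(a) Let $L_*=\inf_{A\in\mathcal A}L(\Sigma,A)$. Every $A_1\in\mathcal A$ with $\ell(A_1)\le\inf_{\mathcal A}\ell+\delta$ satisfies
\[
L(\Sigma,A_1)\le L_*+K\psi(L_*).
\]
In particular, $L(\Sigma,A_1)\le K\log N/T$ if $\Sigma\in\mathcal A$.

(b) Suppose $\Sigma\in\mathcal A$, and put
\[
\Gamma(A)=\sup_{A'\in\mathcal A}\bigl\{L(A,A')+2\ell(A)-2\ell(A')\bigr\}.
\]
Every $A_2\in\mathcal A$ with $\Gamma(A_2)\le\inf_{\mathcal A}\Gamma+\delta$ satisfies $L^s(\Sigma,A_2)\le K\log N/T$.
\end{thm}

The criterion in (b) follows the idea of estimation by pairwise tests~\cite{Birge}.

\begin{pf}
Let $K_0$ be the constant of Theorem~\ref{main}. If $K_0\sqrt\delta\le1/4$, then $K_0\psi(x)\le x/2+K\delta$ for all $x\ge0$.

(a) Put $x=L(\Sigma,A_1)$. Comparing $A_1$ with models whose loss tends to $L_*$ gives
\[
x\le L_*+\delta+K_0\psi(L_*)+K_0\psi(x).
\]
Hence $x\le3L_*+K\delta$, and so $\psi(x)\le K\psi(L_*)$. Insert this in the last display.

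(b) Every $A'\in\mathcal A$ satisfies $2\ell(A')-2\ell(\Sigma)\ge L(\Sigma,A')-K\delta$. Thus $\Gamma(\Sigma)\le K\delta$, and so $\Gamma(A_2)\le K\delta$. Taking $A'=\Sigma$ in the supremum gives $\Gamma(A_2)\ge L(A_2,\Sigma)+L(\Sigma,A_2)-K\delta$.\qed
\end{pf}

With $\mathcal A=\Hk$, the maximum likelihood tree competes with every $k$-factor model and every tree at once. With $\mathcal A$ the ultrametric models, the output is an ordinary dendrogram. One may also take for $\mathcal A$ a list of models produced by fast heuristics, such as the MST of~\cite{MS} or average linkage. Part (a) then says that likelihood selects nearly the best of the list.

We now show that the rate cannot be improved, and that the two classical filters miss it. An estimator is \emph{rotation equivariant} if rotating the returns by $O$ changes its output $A$ into $OAO^\top$. Eigenvalue clipping and nonlinear shrinkage of $S$ are examples. The \emph{MST filter} keeps the sample variances and gives each pair of funds the smallest sample correlation along their MST path, or zero if that is negative. Its output satisfies $A_{ij}\ge\max(S_{ij},0)$, as does the estimator of~\cite{SGJ}.

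\begin{thm}\label{lower}
Let $N$ exceed an absolute constant, and let $A$ be a positive definite estimator. In each case below there is a nonnegative ultrametric correlation matrix $\Sigma$ for which the bound holds with probability at least $1/2$.

(a) For any $A$, $L(\Sigma,A)\ge c\log N/T$.

(b) If $A$ is rotation equivariant, $L(\Sigma,A)\ge c\min(1,N/T)$.

(c) If $A_{ij}\ge\max(S_{ij},0)$ for all $i,j$, then $L^s(\Sigma,A)\ge c\min(T^{-1/2},N/T)$.
\end{thm}

\begin{pf}
Let $\nu=\lfloor N/2\rfloor$. For a permutation $\pi$ of $\{1,\dots,\nu\}$, let $J_\pi$ be the adjacency matrix of the pairs $\{i,\nu+\pi(i)\}$. For $0<a\le1/2$, the matrix $I+aJ_\pi$ is ultrametric. In (a) and (b) we put a prior on matrices $\Sigma$ with the same spectrum as this one.

Let $\bar A$ be $A$ with its eigenvalues clipped to $[1/2,3/2]$. If $(\alpha_i,x_i)$ and $(\sigma_j,y_j)$ are the eigenpairs of $A$ and $\Sigma$, then $\Delta(A)=\sum_{ij}h(\sigma_j/\alpha_i)(x_i\cdot y_j)^2$. Clipping does not increase any term, so (\ref{elem}) gives $\|\bar A-\Sigma\|_F^2\le5\Delta(A)$.

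The mutual information between $\Sigma$ and the data is at most the KL divergence of the data from white noise, which is $-\frac12T\nu\log(1-a^2)\le T\nu a^2$. Suppose every Frobenius ball of squared radius $a^2\nu/2$ has prior mass at most $p$. Then Fano's inequality~\cite{CGZ} gives
\begin{equation}
\mathbb P\bigl(\Delta(A)\le a^2\nu/10\bigr)\le\frac{T\nu a^2+\log2}{\log(1/p)}.\label{fano}
\end{equation}

(a) Take $\pi$ uniform. The quantity $\|J_\pi-J_{\pi'}\|_F^2$ is four times the number of places where $\pi$ and $\pi'$ differ. So two permutations in the same ball agree in at least $\nu/2$ places, and we may take $p=1/\lceil\nu/2\rceil!$. With $a^2=\delta/20$, the right side of (\ref{fano}) is below $1/2$ for large $N$.

(b) Fix $J=J_\pi$ and take $\Sigma=I+aOJO^\top$, with $O$ uniform on $SO(N)$. This matrix can lie in the ball centred at $I+H$ only if $\tr HOJO^\top>\frac12\|H\|_F\|J\|_F$. The trace has mean zero and is $2\|H\|_F$-Lipschitz in $O$. A $1$-Lipschitz function on $SO(N)$ exceeds its mean by $t$ with probability at most $e^{-cNt^2}$~\cite{Meckes}. So we may take $p=e^{-cN^2}$, and $a^2$ a small multiple of $\min(1,N/T)$. By equivariance, the law of the loss does not depend on $O$, so the bound holds at $O=I$.

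(c) We follow the argument that~\cite{SGJ} gives for its own estimator. Take $\Sigma=I$. The largest eigenvalue $x$ of $A$ is at least $N^{-1}\sum_{ij}\max(S_{ij},0)$. This quantity has mean at least $1+cN/\sqrt n$. Its variance is at most $KN/n$, because terms with disjoint indices are independent. By Chebyshev's inequality, $x\ge1+cN/\sqrt n$ with probability at least $1-K/N$. Finally, $NL^s(I,A)\ge(x-1)^2/x$.\qed
\end{pf}

Consider $T$ comparable to $N$, as in~\cite{MS}. The worst-case symmetrized loss is then bounded away from zero for eigenvalue cleaning, and is at least of order $T^{-1/2}$ for the MST filter. For the estimator $A_2$ it is of order $(\log T)/T$.

\section{Benchmarks: How to Monitor and Diversify}

Let $A$ be a fitted model, put $\Omega=A^{-1}$, and let $X$ be the centred return vector of a new month. The model predicts fund $i$ from the other funds by the \emph{benchmark}
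\[
\beta_i=X_i-(\Omega X)_i/\Omega_{ii}.
\]
A departure from the usual strategy is looked for in the residual $X_i-\beta_i$, so its variance should be as small as possible. Let $\varphi_i\le1$ be the smallest residual variance attainable with knowledge of $\Sigma$, divided by the variance of $X_i-\beta_i$.

\begin{prop}\label{use}
Let $\Sigma,A\in\Hk$, and write $L=L(\Sigma,A)$ and $L^s=L^s(\Sigma,A)$.

(a) The average of $1-\varphi_i$ over the funds is at most $4wL$.

(b) Suppose the funds follow $q$ strategies with uncorrelated factors $\eta_1,\dots,\eta_q$ of unit variance. Suppose each fund has squared correlation at least $\rho>0$ with the factor of its own strategy and is uncorrelated with the others. Then, except for a fraction at most $20w(q/N+L)/\rho$ of the funds, $|\Cov(\beta_i,\eta_s)|$ has its unique maximum at the strategy $s$ of fund $i$.

(c) Given $A$, let the forecasts $\mu_i$ of expected returns be centred and uncorrelated, with variances proportional to the fitted residual variances $1/\Omega_{ii}$. Let the utility of a portfolio $x$ be $\mu\cdot x-x^\top\Sigma x/2$. If $wL^s\le1$, the portfolio $\Omega\mu$ attains at least a fraction $1-3wL^s$ of the optimal expected utility.
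\end{prop}

\begin{pf}
Put $\Theta=\Sigma^{-1}$, $p_i=(\Theta X)_i$, $p_i'=(\Omega X)_i$ and $e_i=\Ex(p_i'-p_i)^2$. Then $\Ex p_i^2=\Theta_{ii}$ and $\Ex p_ip_i'=\Omega_{ii}$, so
\begin{equation}
|\Omega_{ii}-\Theta_{ii}|\le\sqrt{\Theta_{ii}e_i}.\label{dg}
\end{equation}
A positive definite $H$ of width at most $w$ satisfies $H\preceq w\diag H$, and hence $(\diag H)^{-1}\preceq wH^{-1}$. The $e_i$ are the diagonal entries of $(\Omega-\Theta)\Sigma(\Omega-\Theta)$. Taking $H=\Theta+\Omega$, and then $H=\Omega$, gives
\begin{equation}
\sum_i\frac{e_i}{\Theta_{ii}+\Omega_{ii}}\le w\sum_j\frac{(\lambda_j-1)^2}{\lambda_j+1}\le2wNL,\qquad
\sum_i\frac{e_i}{\Omega_{ii}}\le wNL^s.\label{sums}
\end{equation}

(a) The smallest residual variance is $1/\Theta_{ii}$, so $\varphi_i$ is the squared correlation of $p_i$ and $p_i'$. Therefore
\[
1-\varphi_i\le\frac{e_i}{\max(\Ex p_i^2,\Ex p_i'^2)}\le\frac{2e_i}{\Theta_{ii}+\Omega_{ii}},
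\]
and (\ref{sums}) applies.

(b) Let $y_s=\Cov(X,\eta_s)$ and $d_{is}=\Cov(X_i-\beta_i,\eta_s)=(\Omega y_s)_i/\Omega_{ii}$. The matrix $\sum_sy_sy_s^\top\preceq\Sigma$ has rank at most $q$, so $\sum_sy_s^\top\Omega y_s$ is at most the sum of the $q$ largest $\lambda_j$. With (\ref{elem}), this gives
\[
\sum_i\Omega_{ii}\sum_sd_{is}^2\le w\sum_sy_s^\top\Omega y_s\le2w(q+NL).
\]
If the conclusion fails for a fund $i$ of strategy $s$, then $|d_{is}|+|d_{is'}|\ge\sqrt{\rho\Sigma_{ii}}$ for some $s'\ne s$. If also $\Omega_{ii}\ge\Theta_{ii}/2$, this fund contributes at least $\rho/4$ to the left side, because $\Theta_{ii}\Sigma_{ii}\ge1$. There are at most $8w(q+NL)/\rho$ such funds. If instead $\Omega_{ii}<\Theta_{ii}/2$, then (\ref{dg}) gives $e_i/(\Theta_{ii}+\Omega_{ii})\ge1/6$. By (\ref{sums}), this happens for at most $12wNL$ funds.

(c) Up to a common factor, the optimal expected utility is $\sum_i\Theta_{ii}/\Omega_{ii}$ and the expected utility lost is $\sum_ie_i/\Omega_{ii}\le wNL^s$. By (\ref{dg}), $\Omega_{ii}\le\frac32\Theta_{ii}+\frac12e_i$. Dividing by $\Omega_{ii}$ and summing gives $\sum_i\Theta_{ii}/\Omega_{ii}\ge N/3$.\qed
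\end{pf}

For the estimator $A_2$, the losses in (a) and (c) are of order $\log N/T$. By (b), almost every fund receives a benchmark from its actual strategy once $\rho\gg q/N+\log N/T$. This conclusion is weaker than the exact recovery of~\cite{Marti,Bunea}. On the other hand, it allows unequal loadings and arbitrary subtrees within each strategy, and it reaches below the gap $\sqrt{\log N/T}$ required by the pairwise analysis of~\cite{Marti}.

\section{Conclusions}

The description of HF returns by a few market factors and a tree, proposed on empirical grounds in~\cite{MS}, can be learned from a number of months that is only logarithmic in the number of funds. The optimal loss per fund is of order $\log N/T$, the square of the earlier guarantee for ultrametric correlations. Maximum likelihood attains it in KL loss, and a min--max variant attains it in the symmetrized loss. If the market is not hierarchical, the maximum likelihood tree is still nearly as good as the best hierarchical description.

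The results have three limits. They assume independent Gaussian months, so heavy tails and smoothed returns are not covered. The constants depend on the number of market factors and have not been optimized, so the bounds give rates and not a numerical certificate for a sample of 49 months. Finally, we give no polynomial-time algorithm for the search over all trees. Theorem~\ref{upper}(a) applies to whichever trees a practical search visits, and compares the selected tree with the best of them.

\begin{thebibliography}{99}
\bibitem{MS} M.~A. Miceli, G. Susinno, Ultrametricity in fund of funds diversification, Physica A 344 (2004) 95.
\bibitem{Mantegna} R.~N. Mantegna, Hierarchical structure in financial markets, Eur. Phys. J. B 11 (1999) 193.
\bibitem{TLM1} M. Tumminello, F. Lillo, R.~N. Mantegna, Hierarchically nested factor model from multivariate data, Europhys. Lett. 78 (2007) 30006.
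\bibitem{TLM2} M. Tumminello, F. Lillo, R.~N. Mantegna, Kullback--Leibler distance as a measure of the information filtered from multivariate data, Phys. Rev. E 76 (2007) 031123.
\bibitem{BBP} J. Bun, J.-P. Bouchaud, M. Potters, Cleaning large correlation matrices: tools from random matrix theory, Phys. Rep. 666 (2017) 1.
\bibitem{LW} O. Ledoit, M. Wolf, Optimal estimation of a large-dimensional covariance matrix under Stein's loss, Bernoulli 24 (2018).
\bibitem{GMM} A. Garc\'ia-Medina, S. Miccich\`e, R.~N. Mantegna, Two-step estimators of high dimensional correlation matrices, arXiv:2212.14650.
\bibitem{Marti} G. Marti, S. Andler, F. Nielsen, P. Donnat, Clustering financial time series: how long is enough?, arXiv:1603.04017.
\bibitem{Bunea} F. Bunea, C. Giraud, X. Luo, M. Royer, N. Verzelen, Model assisted variable clustering: minimax-optimal recovery and algorithms, Ann. Statist. 48 (2020).
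\bibitem{Choi} M.~J. Choi, V.~Y.~F. Tan, A. Anandkumar, A.~S. Willsky, Learning latent tree graphical models, J. Mach. Learn. Res. 12 (2011).
\bibitem{SGJ} J.~A. Soloff, A. Guntuboyina, M.~I. Jordan, Covariance estimation with nonnegative partial correlations, arXiv:2007.15252.
\bibitem{Wang} Y. Wang, M. Gao, W.~M. Tai, B. Aragam, A. Bhattacharyya, Optimal estimation of Gaussian (poly)trees, arXiv:2402.06380.
\bibitem{BC} A.~R. Barron, T.~M. Cover, Minimum complexity density estimation, IEEE Trans. Inform. Theory 37 (1991).
\bibitem{YB} Y. Yang, A.~R. Barron, Information-theoretic determination of minimax rates of convergence, Ann. Statist. 27 (1999).
\bibitem{Choo} D. Choo, Y. Dagan, C. Daskalakis, A.~V. Kandiros, Learning and testing latent-tree Ising models efficiently, arXiv:2211.13291.
\bibitem{Boman} E.~G. Boman, D. Chen, O. Parekh, S. Toledo, On factor width and symmetric H-matrices, Linear Algebra Appl. 405 (2005).
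\bibitem{Warren} H.~E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968).
\bibitem{PR} R. Pollack, M.-F. Roy, On the number of cells defined by a set of polynomials, C. R. Acad. Sci. Paris 316 (1993).
\bibitem{Vershynin} R. Vershynin, High-Dimensional Probability, Cambridge University Press, 2018.
\bibitem{Birge} L. Birg\'e, Model selection via testing: an alternative to (penalized) maximum likelihood estimators, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006).
\bibitem{CGZ} X. Chen, A. Guntuboyina, Y. Zhang, On Bayes risk lower bounds, J. Mach. Learn. Res. 17 (2016).
\bibitem{Meckes} E.~S. Meckes, The Random Matrix Theory of the Classical Compact Groups, Cambridge University Press, 2019.
\end{thebibliography}

\end{document}
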